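# Classical limit of the Nelson model with fermions and without cut off.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the renormalized Nelson model for $N$ fermionic nucleons in the regime $\hbar=N^{-1/3}$, where the nucleons and the meson field become classical together. No ultraviolet cut off is imposed. We prove that the dynamics converges, at a polynomial rate, to any smooth solution of the Vlasov–Klein–Gordon system whose particles are slower than light. For arbitrary times and arbitrary states with bounded kinetic and field energy per particle, we prove that every limit point is a statistical superposition of weak solutions of the same system. The main tool is a many-body estimate showing that the force exerted by the high modes of the quantized field averages out in time.

## 1. Introduction.

Hepp (1974) showed that quantum dynamics, tested on coherent states, follows classical dynamics as Planck's constant tends to zero. Ginibre and Velo (1979) carried his method over to bosonic fields. For the Nelson model with cut off, Ginibre, Nironi and Velo (2006) made the meson field classical, and Falconi (2013) derived the Schrödinger–Klein–Gordon system when both species are numerous and the nucleons are bosons. For bosons the cut off was removed by Ammari and Falconi (2017), and with a rate by Falconi, Lampart, Leopold and Mitrouskas (2023).

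Nucleons, however, are fermions. They cannot condense, and their mean field limit is also a semiclassical limit (Narnhofer and Sewell, 1981; Spohn, 1981; Benedikter, Porta and Schlein, 2014). The work closest to ours is that of Leopold and Petrat (2019). They approximate the fermionic Nelson model with cut off $\sigma$ by a system of Schrödinger–Klein–Gordon equations, with a constant that is doubly exponential in $\sigma^4$. Leopold (2024) derived the Vlasov–Maxwell equations for charges of fixed extension. Here we remove the cut off at fixed $N$ and then take the classical limit. To our knowledge this has not been done before for fermions.

### 1.1. The Hilbert space of quantum theory.

We set
$$\hbar=N^{-1/3},\qquad \varepsilon=\hbar/N=\hbar^4,\qquad \mathscr H=\textstyle\bigwedge^NL^2(\mathbb R^3)\otimes\mathscr F_s(L^2(\mathbb R^3)).$$
The annihilation operators of nucleons and mesons are $c(x)$ and $a(k)$; the two species commute. We write $b(k)=\sqrt\varepsilon\,a(k)$, $p=-i\hbar\nabla$ and $\omega=(1+k^2)^{1/2}$. The kinetic and field energies per nucleon are
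$$T=\frac1N\sum_j\frac{p_j^2}2,\qquad E=\int\omega\, b^*(k)b(k)\,dk .$$

### 1.2. The Nelson Hamiltonian.

For a function $m(k)$ let
$$\Phi_m^-(x)=(2\pi)^{-3/2}\int \frac{m(k)}{\sqrt{2\omega}}e^{ikx}b(k)\,dk,\qquad \Phi_m^+=(\Phi_m^-)^*,\qquad \Phi_m=\Phi_m^-+\Phi_m^+ .$$
Fix any $g\in\mathbb R$ and put
$$h_m=T+E+\frac gN\sum_j\Phi_m(x_j).$$
Then $h_m/\varepsilon$ is the usual Nelson Hamiltonian with nucleon mass $N^{1/3}$ and coupling constant $gN^{-1/3}$. Up to normalizations, this is the scaling $\delta_N=N^{1/3}$ of Leopold and Petrat.

Nelson (1964) proved that for each $N$, with $m=1_{|k|\le\sigma}$ and suitable constants $c_\sigma$, the groups $e^{-it(h_m+c_\sigma)/\varepsilon}$ converge strongly to a unitary group as $\sigma\to\infty$. This group is the dynamics we study, and we call it $U(t)$.

### 1.3. The classical equations.

Let a hat denote the unitary Fourier transform in $x$, and let $\gamma=g(2\omega)^{-1/2}$. The Vlasov–Klein–Gordon system is
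$$\partial_tf+v\cdot\nabla_xf-g\nabla\varphi\cdot\nabla_vf=0,\qquad i\partial_t\alpha=\omega\alpha+\gamma\hat\rho, \tag{1.1}$$
where $\rho=\int f\,dv$ and $\varphi=2\,\mathrm{Re}\,\mathcal F^{-1}((2\omega)^{-1/2}\alpha)$. Thus $(\partial_t^2-\Delta+1)\varphi=-g\rho$.

We call a solution *regular* on $[0,t_0]$ if:

- $f\ge0$ is smooth and has mass one;
- $f$ has compact support, contained in $\{|v|<1\}$;
- $\omega^s\alpha\in C([0,t_0];L^2)$ for all $s$.

Let $\kappa=(2\pi)^{-3}$. Let $\mathscr X$ be the set of $(f,\alpha)$ with $0\le f\le\kappa$, $\int f\le1$ and finite free energy $\int\frac{v^2}2f+\|\omega^{1/2}\alpha\|_2^2$. For $\xi=(\psi,\beta)\in C_c^\infty(\mathbb R^6;\mathbb R)\times C_c^\infty(\mathbb R^3;\mathbb C)$ define
$$x_\xi=\int\psi f+2\,\mathrm{Re}\langle\beta,\alpha\rangle,\qquad y_\xi=\int(v\cdot\nabla_x\psi-g\nabla\varphi\cdot\nabla_v\psi)f+2\,\mathrm{Re}\langle\beta,-i(\omega\alpha+\gamma\hat\rho)\rangle .$$
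A *weak solution* is a continuous distribution-valued curve that lies in $\mathscr X$ for almost every time, has time-integrable free energy, and satisfies $\dot x_\xi=y_\xi$ for all $\xi$.

### 1.4. The classical limit.

The quantum counterpart of $\alpha$ is $b$. To define that of $f$, let $c_z$, for $z=(x,v)$, annihilate the wave packet $y\mapsto(\pi\hbar)^{-3/4}e^{iv\cdot y/\hbar-|y-x|^2/2\hbar}$. Set
$$n(z)=\kappa\,c_z^*c_z,\qquad F(\psi)=\int\psi(z)n(z)\,dz=\frac1N\sum_j\mathrm{Op}(\psi)_j ,$$
where $\mathrm{Op}$ is the anti-Wick quantization. We write $\langle X\rangle=\langle\Psi,X\Psi\rangle$, with $\Psi$ normalized. The Pauli principle gives
$$0\le n(z)\le\kappa,\qquad\int n=1,\qquad \|n(z)\Psi\|^2\le\kappa\langle n(z)\rangle. \tag{1.2}$$
With $n_2(z,z')=\kappa^2\|c_zc_{z'}\Psi\|^2\le\kappa\langle n(z')\rangle$, normal ordering gives
$$\langle F(\psi)F(\psi')\rangle=\iint\psi(z)\psi'(z')\,n_2+O(\|\psi\|_\infty\|\psi'\|_\infty/N). \tag{1.3}$$
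Also $F(v^2/2)=T+3\hbar/4$. The Fourier transform of $\int n\,dv$ is $e^{-\hbar k^2/4}\hat\rho_N(k)$, where $\hat\rho_N=(2\pi)^{-3/2}N^{-1}\sum_je^{-ikx_j}$. Finally we set
$$E_\alpha=\int\omega(b-\alpha)^*(b-\alpha)\,dk,\qquad X_\xi=F(\psi)+\int(\bar\beta b+\beta b^*)\,dk .$$

### 1.5. Notations about norms and cut offs.

Fix a smooth radial function $0\le\theta\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$. The letters $K,Q,\Lambda$ denote powers of two. We put $\theta_K=\theta(\cdot/K)$, $m_Q=\theta_Q-\theta_{Q/2}$, $\ell=\log N$, and $\Pi_L=1(|p|\le L)$ for $L\ge1$.

For an operator $X$ acting on one nucleon and on the field, $X_j$ is its copy for nucleon $j$. We use the norms
$$\|\Psi\|_*=\|(1+T+E)^{1/2}\Psi\|,\qquad [\![X]\!]=\sup_{\Psi\in\mathscr H}\|X_1\Psi\|/\|\Psi\|_* .$$
A *form bound* $r$ for $Z$ means $|\langle\Xi,Z\Psi\rangle|\lesssim r\|\Xi\|_*\|\Psi\|_*$ on $\mathscr H$. Implicit constants never depend on $N$, which we may assume large.

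Section 2 states the results, and section 3 collects classical facts. Section 4 contains the quantum estimates, and section 5 the proofs of the theorems.

## 2. Statement of main results and outline of the proofs.

### 2.1. Convergence to regular solutions.

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Let $(f,\alpha)$ be a regular solution of (1.1) on $[0,t_0]$. Let $\Psi\in\mathscr H$ be normalized, with*
$$\eta:=\|(n-f_0)\Psi\|_{H^{-1}(\mathbb R^6;\mathscr H)}+\langle E_{\alpha_0}\rangle+\Big|\langle T\rangle-\int\tfrac{v^2}2f_0\Big|\le1 .$$
*Then $\Psi_t=U(t)\Psi$ satisfies, for $0\le t\le t_0$,*
$$\|(n-f_t)\Psi_t\|^2_{H^{-1}(\mathbb R^6;\mathscr H)}+\langle\Psi_t,\min(1,E_{\alpha_t})\Psi_t\rangle\le C(\eta+N^{-c}),$$
*where $C$ depends only on $g$, $t_0$ and the solution.*

In particular $F(\psi)\Psi_t$ is close in norm to $(\int\psi f_t)\Psi_t$, so all correlation functions of the nucleons factorize in the limit.

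The proof first replaces $U(t)$ by the dynamics with a cut off of order $N^{16/3}$ (proposition 4.3). The modes between a small power of $N$ and this cut off exert a force that need not be small at fixed time. We show that it is a time derivative plus a remainder, both small (proposition 4.4). The low modes are then controlled by a modulated energy, corrected by the field that the slow nucleons carry with them.

### 2.2. Arbitrary states and arbitrary times.

**Theorem 2.** *Let $\Psi_N$ be normalized, with $\sup_N\|\Psi_N\|_*<\infty$. There are a subsequence and probability measures $\mu_t$ on $\mathscr X$, $t\in\mathbb R$, with uniformly bounded mean free energy, such that for all $t$ and $\xi$*
$$\langle U(t)\Psi_N,e^{iX_\xi}U(t)\Psi_N\rangle\longrightarrow\int e^{ix_\xi}\,d\mu_t .$$
*On every bounded time interval, the $\mu_t$ are the time marginals of a probability measure carried by weak solutions of (1.1).*

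The proof combines proposition 4.4 with velocity averaging for the $\mathscr H$-valued function $n(z)\Psi$.

### 2.3. Discussion of the results.

Theorem 1 assumes no commutator bounds on the initial state. A coherent state of the mesons has $\langle E_{\alpha_0}\rangle=0$, and in a Slater determinant $F(\psi)$ has variance at most $\|\psi\|_\infty^2/N$. For products of such states, $\eta\to0$ as soon as $\langle n\rangle$ converges weakly to $f_0$ and the kinetic energy converges to that of $f_0$.

If $\sup f_0<\kappa$, one can even obtain $\eta\lesssim N^{-c}$. Take a smooth $\varpi$ supported in $[0,1+s]^3$, with $s$ small and $\sum_{j\in\mathbb Z^3}\varpi(\cdot+j)^2=1$. The packets $\hbar^{-3/4}e^{iv\cdot y/\hbar}\varpi((y-x)/\sqrt\hbar)$, with $x\in(1+s)\sqrt\hbar\,\mathbb Z^3$ and $v\in2\pi\sqrt\hbar\,\mathbb Z^3$, are orthonormal. In each phase space cube of side $\hbar^{1/4}$, occupy $N\int_{\rm cube} f_0$ of them, up to rounding.

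The results have limitations. The exponent $c$ is small, and the topology is weaker than the trace norm used by Leopold and Petrat. Theorem 1 stops if the classical particles reach the speed of light. Theorem 2 has no such restriction, but does not assert uniqueness of the limit. Averages over classical solutions, as in theorem 2, appear for bosons in Falconi (2013) and Ammari and Falconi (2014).

Several ingredients come from earlier work:

- The separation of resonant velocities is that of averaging lemmas (DiPerna and Lions, 1989). Golse and Möller (2025) study these for the one-particle Wigner equation.
- Bounding fermionic operators by anticommutators is a known device; see Christiansen (2024).
- Husimi functions of many fermions are used by Fournais, Lewin and Solovej (2018) and Chen, Lee and Liew (2021).
- The modulated energy is in the spirit of Brenier (2000). Our correction to it uses the non-resonance of slow particles, exploited by Glassey and Strauss (1986) and Bouchut, Golse and Pallard (2004).
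- Wigner measures and their Liouville equation follow Ammari and Nier (2008) and Ammari and Liard (2018).

## 3. Classical theory.

### 3.1. Regular solutions.

Smooth data with $f_0$ compactly supported in $\{|v|<1\}$ give a regular solution for some positive time. This follows by the usual iteration in the norm $\|f\|_{H^s}+\|\omega^{s+1/2}\alpha\|_2$, $s\ge5$, since the field equation puts $\nabla\varphi$ in $H^s$ when $\rho\in H^s$. Our proofs do not use this fact.

Fix a regular solution and set
$$\mathcal L=\partial_t+v\cdot\nabla_x-g\nabla\varphi\cdot\nabla_v .$$
Transport along its flow a cut off function supported close to $\operatorname{supp}f_0$. This gives a smooth $0\le\chi\le1$ with $\mathcal L\chi=0$, $\chi f=f$, and compact support in $\{|v|\le v_*\}$ for some $v_*<1$. Since $1-\chi\ge0$ has bounded second derivatives, $|\nabla\chi|^2\lesssim1-\chi$.

**Lemma 3.1.** *Let $u$ be a Hilbert space valued distribution supported in $\operatorname{supp}\chi$.*

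*i. $\|u(t)\|_{H^{-1}}\lesssim\|u(0)\|_{H^{-1}}+\int_0^t\|\mathcal Lu\|_{H^{-1}}$.*

*ii. Let $\sigma(k,v)$ and its first two $v$-derivatives be bounded in a neighbourhood of $\{|v|\le v_*\}$. Then, for $w=u$ and for $w=\nabla\varphi\cdot\nabla_vu$,*
$$\Big\|\omega^{-1}\int\sigma\hat w\,dv\Big\|_{L^2(dk)}\lesssim\|u\|_{H^{-1}} .$$

*Proof.* The flow is smooth and preserves volume, so it acts boundedly on $H^{1}$ and $H^{-1}$. This gives i. For ii, pair with $\phi\in L^2(dk)$. After a cut off in $v$, both $\omega^{-1}\bar\sigma\phi$ and its $v$-gradient are Fourier transforms of functions with $H^1(\mathbb R^6)$ norm $\lesssim\|\phi\|_2$. ∎

### 3.2. Averaging and superposition.

We quote two results.

**Lemma 3.2** (DiPerna and Lions, 1989). *Suppose $\partial_tu+v\cdot\nabla_xu=G_0+\nabla_v\cdot G$ on $\mathbb R^{1+6}$, and $u$ vanishes for $|v|>R$. Then*
$$\Big\|\int u\,dv\Big\|_{H^{1/4}}^2\le C_R(\|u\|_2^2+\|G_0\|_2^2+\|G\|_2^2).$$

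Summing over a basis extends this to Hilbert space valued functions.

**Lemma 3.3** (Ambrosio and Trevisan, 2014, Theorem 7.1). *Let $\mu_t$, $t\in[0,t_0]$, be a weakly continuous family of probability measures on $\mathbb R^{\mathbb N}$. Suppose it solves the continuity equation, tested on smooth cylindrical functions, for a Borel vector field $(y_i)$ with $\iint|y_i|\,d\mu_t\,dt<\infty$ for each $i$. Then the $\mu_t$ are the time marginals of a probability measure on integral curves of $(y_i)$ with absolutely continuous coordinates.*

## 4. Quantum theory.

Throughout, $\Lambda\simeq\hbar^{-16}$, $\Phi=\Phi_{\theta_\Lambda}$, $h=h_{\theta_\Lambda}$ and $U_\Lambda(t)=e^{-ith/\varepsilon}$. We use the standard bounds
$$\|\Phi_m^-(x)\Psi\|\lesssim\Big\|\frac m\omega\Big\|_2\|E^{1/2}\Psi\|,\qquad \int\|\Phi_m^-(x)\Psi\|^2dx\le\Big\|\frac m\omega\Big\|_\infty^2\|E^{1/2}\Psi\|^2, \tag{4.1}$$
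and the fact that $[\Phi_m^-(x),\Phi_m^+(x)]$ is a number $\lesssim\varepsilon\|m/\sqrt\omega\|_2^2$.

### 4.1. Consequences of the Pauli principle.

For Schwartz functions $\zeta,\zeta'$ and a symbol $\sigma_k(p)$ supported in $Q/2\le|k|\le2Q$, define
$$X[\sigma]=(2\pi)^{-3/2}\,\zeta(x)\int(2\omega)^{-1/2}b(k)e^{ikx}\sigma_k(p)\,dk\;\zeta'(x).$$

**Lemma 4.1.** *Let $1\le Q\le\Lambda$.*

*i. If $m$ is supported in $|k|\le2Q$, then $[\![\Phi_m^\pm]\!]\lesssim(Q^{1/2}+\hbar^2Q)\|m\|_\infty$. If $G=\Pi_LG$ is a one-particle operator, then*
$$[\![\Phi_m^\pm G]\!]\lesssim\|G\|\big(L^{3/2}\|m/\omega\|_\infty+\hbar^2Q\|m\|_\infty\big).$$

*ii. $[\![X[\sigma]]\!]+[\![X[\sigma]^*]\!]\lesssim(Q^{-1}+\hbar^2Q)\sup_k\|\sigma_k\|_2$.*

*iii. $[\![\Pi_L\Phi_{\theta_\Lambda-\theta_Q}]\!]\lesssim\ell\,(L^{3/2}/Q+\hbar L)$.*

*iv. With $W_Q=1+Q^2|x_1-x_2|^2$, we have $\|W_Q^{-1}\Psi\|\lesssim Q^{-3/5}\|\Psi\|_*$.*

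*Proof.* i. The first bound follows from (4.1). For the second,
$$N\|\Phi_m^-(x_1)G_1\Psi\|^2=\int\|c(G^*\delta_x)\Phi_m^-(x)\Psi\|^2dx,\qquad \|c(G^*\delta_x)\|^2\lesssim\|G\|^2L^3N .$$
Now apply (4.1). The commutator gives the additional term for $\Phi_m^+$.

ii. Let $A_n$ be meson annihilation operators, $\Gamma_{nn'}=[A_n,A_{n'}^*]$, and let $c_n$ be orthonormal nucleon modes. For $C=\sum A_nc_n$ and $C'=\sum A_n^*c_n$, computing the anticommutators with the adjoints gives
$$\begin{aligned}C^*C&\le\sum A_n^*A_n+\operatorname{tr}\Gamma,\\ C'^*C'&\le\sum A_n^*A_n+\sum\Gamma_{nn'}c_n^*c_{n'}\le\sum A_n^*A_n+\operatorname{tr}\Gamma .\end{aligned} \tag{4.2}$$
Write $X[\sigma]=\int B_kb(k)\,dk$ and apply (4.2) to each row of its matrix in a one-particle basis. For $X=X[\sigma]$ or its adjoint we get
$$N\|X_1\Psi\|^2\le\iint\operatorname{tr}(B_k^*B_{k'})\langle b^*(k)b(k')\rangle+\varepsilon\int\|B_k\|_{\rm HS}^2\,dk .$$
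Since
$$\Big\|\int e^{ikx}\tau_k(p)\,dk\Big\|_{\rm HS}^2=N\int\|\tau_k\|_2^2\,dk, \tag{4.3}$$
the first term is $\lesssim NQ^{-2}\langle E\rangle\sup\|\sigma_k\|_2^2$. Since $\zeta\in L^2$, the second is $\lesssim N\varepsilon Q^2\sup\|\sigma_k\|_2^2$.

iii. There are $O(\ell)$ dyadic shells, so it suffices to prove
$$[\![\Pi_L\Phi_{m_Q}^\pm]\!]\lesssim L^{3/2}/Q+\hbar L$$
for every $Q$. If $\hbar Q\le8L$, we may insert $\Pi_{17L}$ on the right and use i.

Suppose $\hbar Q>8L$, and drop the index $m_Q$. Let $\Theta$ be the convolution kernel of $\theta(p/L)$, so that $\|\Theta\|_1\lesssim1$ and $\|\Theta\|_\infty\lesssim L^3N$. Then
$$N\|\theta(p_1/L)\Phi^\pm(x_1)\Psi\|^2=\int\|C_y^\pm\Psi\|^2dy,\qquad C_y^\pm=\int\Theta(y-x)\Phi^\pm(x)c(x)\,dx .$$

For the sign $+$, the middle expression in the second line of (4.2) bounds this by a constant times
$$NL^3Q^{-2}\langle E\rangle+\varepsilon\int\frac{m_Q^2}{\omega}\sum_j\big\langle\theta((p_j-\hbar k)/L)^2\big\rangle dk\lesssim N\Big(\frac{L^3}{Q^2}+\frac{\hbar L^3}Q\Big)\|\Psi\|_*^2 .$$
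This suffices, because $\hbar L^3/Q\le\hbar^2L^2$.

For the sign $-$, momentum conservation allows us to replace $c(x)$ by its restriction $c_>(x)$ to $|p|\ge\hbar Q/4$. Put
$$A_y=\int|\Theta(y-x)|\Phi^+(x)\Phi^-(x)\,dx,\qquad \rho_y=\int|\Theta(y-x)|\,\|c_>(x)\Psi\|^2dx,$$
and $D=\|\Theta\|_1[\Phi^-(x),\Phi^+(x)]\lesssim\varepsilon Q^2$. Let $R=1(A_y>D)$. By Cauchy–Schwarz,
$$|\langle\Xi,C_y^-\Psi\rangle|^2\le\langle\Xi,(A_y+D)\Xi\rangle\rho_y ,$$
so $\|(1-R)C_y^-\Psi\|^2\le2D\rho_y$.

The operator $A_y$ is the second quantization of a positive operator. Annihilation operators therefore preserve the range of $1-R$, and $RC_y^-=RC_y^-R$. By (4.2),
$$\|RC_y^-\Psi\|^2\le\|\Theta\|_\infty\langle R(A_y+D)R\rangle\le2\|\Theta\|_\infty\langle A_y\rangle .$$
Now $\int\rho_y\,dy\lesssim N(\hbar Q)^{-2}\langle T\rangle$ and $\int\langle A_y\rangle dy\lesssim Q^{-2}\langle E\rangle$. The total is $\lesssim N(\hbar^2+L^3/Q^2)\|\Psi\|_*^2$.

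iv. Fix $x_2$ and apply the inequality of Lieb and Thirring (1975) to the other nucleons. For every $\vartheta>0$ it gives $\langle W_Q^{-2}\rangle\lesssim\vartheta\langle T\rangle+\vartheta^{-3/2}Q^{-3}$. Take $\vartheta=Q^{-6/5}$. ∎

### 4.2. Energy bounds and removal of the cut off.

**Lemma 4.2.** *For $K\le\hbar^{-1}$, the operator $N^{-1}\sum_j\Phi_{\theta_\Lambda-\theta_K}(x_j)$ has form bound $K^{-1/10}+\hbar^{1/4}$. Consequently $h+C$ is comparable to $1+T+E$, and $\|U_\Lambda(t)\Psi\|_*\lesssim\|\Psi\|_*$ for all $t$.*

*Proof.* By lemma 4.1.iv,
$$\int\theta_{2Q}\|\hat\rho_N\Psi\|^2dk\lesssim Q^3/N+Q^3\langle W_Q^{-2}\rangle\lesssim(Q^3/N+Q^{9/5})\|\Psi\|_*^2 .$$
By Cauchy–Schwarz in $k$, the shell $Q$ contributes $(Q/N)^{1/2}+Q^{-1/10}$. We sum this up to $Q_*\simeq\hbar^{-5/2}$.

For $m=\theta_\Lambda-\theta_{Q_*}$ we use the commutator of Lieb and Yamazaki (1958),
$$\Phi_m^-=\hbar^{-1}\sum_i[p^{(i)},\Phi^-_{k^{(i)}m/k^2}] .$$
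With (4.1) it gives the bound $\hbar^{-1}(Q_*^{-1/2}+\hbar^2\ell^{1/2})\lesssim\hbar^{1/4}$.

For the last statement, fix $K$ large and bound the modes below $K$ by (4.1). ∎

**Proposition 4.3.** $\ \inf_{\phi\in\mathbb R}\|U(t)\Psi-e^{i\phi}U_\Lambda(t)\Psi\|\lesssim\hbar(1+|t|)\|\Psi\|_*$.

*Proof.* Let $m=1_{|k|\le\sigma}$ with $\sigma\ge2\Lambda$. We apply the dressing transformation of Gross (1962) and Nelson (1964) to the modes above $\Lambda$. Set
$$B_x(k)=\frac{\hbar^2\gamma\,(m-\theta_\Lambda)e^{-ikx}}{(2\pi)^{3/2}(\hbar\omega+\hbar^2k^2/2)},\qquad G=\exp\sum_j\big(a(B_{x_j})-a^*(B_{x_j})\big),$$
with $a(B)=\int\bar Ba$. Note that $|B|\lesssim|k|^{-5/2}1_{|k|\ge\Lambda}$.

With $A=a(\hbar kB_x)$, we have $G^*p_jG=p_j+A_j+A_j^*$ and $G^*aG=a-\sum_jB_{x_j}$. Hence $G^*h_mG=h+q+\text{const}$, where
$$q=\frac1N\sum_j\Big(p\cdot A+A^*\cdot p+\tfrac12A^2+\tfrac12A^{*2}+A^*A\Big)_j+\frac1N\sum_{i\ne j}V(x_i-x_j)$$
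and $|\hat V|\lesssim\hbar^2|k|^{-3}1_{|k|\ge\Lambda}$.

We bound the terms of $q$ uniformly in $\sigma$. First, $[\![A]\!]\lesssim\hbar^{-1}\Lambda^{-1/2}$. Next, the meson number $\mathcal N$ satisfies $\mathcal N\le E/\varepsilon$ and $d\Gamma(\omega^{1/2})^2\le\mathcal N\,d\Gamma(\omega)$. Therefore $A^2$ has form bound
$$\varepsilon^{-1}\|\omega^{-1/4}\hbar kB\|_2^2\lesssim\hbar^{-2}\Lambda^{-1/2} .$$
By Sobolev's inequality, the pair term has form bound $N\hbar^{-2}\|V\|_2\lesssim\hbar^{-3}\Lambda^{-3/2}$. So $q$ has form bound $\hbar^6$.

Both $h$ and $h+q$ thus propagate $\|\cdot\|_*$. Differentiating the scalar product of the two evolutions gives
$$\|e^{-it(h+q)/\varepsilon}\Psi-U_\Lambda(t)\Psi\|^2\lesssim|t|\,\varepsilon^{-1}\hbar^6\|\Psi\|_*^2 .$$
Finally, $\|(G^{\pm1}-1)\Xi\|\lesssim N\Lambda^{-1}\varepsilon^{-1/2}\|\Xi\|_*$. We use this for $\Xi=\Psi$ and $\Xi=U_\Lambda(t)\Psi$, and let $\sigma\to\infty$. ∎

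Both theorems concern bounded observables, so it suffices to prove them for $U_\Lambda$. From now on $X(t)=U_\Lambda(t)^*XU_\Lambda(t)$. The field satisfies
$$i\partial_tb=\omega b+\gamma\theta_\Lambda\hat\rho_N . \tag{4.4}$$

### 4.3. The force exerted by the high modes.

Define
$$Y_K(\psi)=F(v\cdot\nabla_x\psi)-g\int\nabla\Phi_{\theta_K}(x)\cdot\nabla_v\psi(z)\,n(z)\,dz .$$
By (4.1),
$$\int_{|x|\le R}\|\nabla\Phi_{\theta_K}(x)\Psi\|^2dx\lesssim\langle E\rangle+\varepsilon K^4 . \tag{4.5}$$
Hence $\|Y_K(\psi)\Psi\|\lesssim\|\Psi\|_*$, uniformly in $K\le\hbar^{-1}$.

**Proposition 4.4.** *There is an absolute integer $\nu$ with the following property. Fix $R$, $t_0$ and $0<\delta\le1/(4\nu)$, and let $K\simeq\hbar^{-\delta}$. For $\psi$ supported in $|z|\le R$ and $|t|\le t_0$, set*
$$Z(t)=F(\psi)(t)-F(\psi)-\int_0^tY_K(\psi)(s)\,ds .$$

*i. $Z(t)$ has form bound $\hbar^{\delta/100}\|\psi\|_{C^\nu}$.*

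*ii. With $P=1(h\le\hbar^{-\delta/100})$,*
$$\|PZ(t)\Psi\|+\|(1-P)F(\psi)(t)\Psi\|\lesssim\hbar^{\delta/200}\|\psi\|_{C^\nu}\|\Psi\|_* .$$

*Proof.* Part ii follows from i and lemma 4.2. Indeed, $\|P\Xi\|_*\lesssim\hbar^{-\delta/200}\|\Xi\|$ and $\|(1-P)\Xi\|\lesssim\hbar^{\delta/200}\|\Xi\|_*$. Moreover $\|F(\psi)\Xi\|_*\lesssim\|\psi\|_\infty\|\Xi\|_*$, because $p\,\mathrm{Op}(\psi)$ is bounded. We now prove i.

*Step 1: reduction to one shell.* A Fourier series in $v$ reduces the claim to $\psi=\zeta(x)\beta(v)\zeta'(x)$ with compactly supported factors. This costs finitely many derivatives, since the estimates below involve finitely many seminorms of each factor.

Replace $\zeta,\zeta'$ by their images under the Fourier multiplier $\theta(\hbar k)$, and put $A=\zeta(x)\beta(p)\zeta'(x)$. The semiclassical calculus (Zworski, 2012) gives, in operator norm,
$$A=\mathrm{Op}(\psi)+O(\sqrt\hbar),\qquad \tfrac i\hbar[\tfrac{p^2}2,A]=\mathrm{Op}(v\cdot\nabla_x\psi)+O(\sqrt\hbar),$$
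$$\tfrac i\hbar[e^{ikx},A]=-\mathrm{Op}(ie^{ikx}k\cdot\nabla_v\psi)+O(\omega^{C}\sqrt\hbar).$$
The kinetic energy and the modes below $K$ thus produce $Y_K(\psi)$, with an error $K^\nu\sqrt\hbar\lesssim\hbar^{1/4}$.

It remains to treat $\frac i\hbar[\Phi_{m_Q}^\pm,A]$ for the $O(\ell)$ shells $K<Q\le\Lambda$. By taking adjoints it suffices to consider
$$\tfrac i\hbar[\Phi^-_{m_Q},A]=X[d],\qquad d_k(p)=\tfrac i\hbar\,m_Q(k)\big(\beta(p)-\beta(p+\hbar k)\big).$$
Write $\overline X=N^{-1}\sum_jX_j$. We will find $s$ such that both $\overline s$ and $\overline{X[d]}-\frac i\varepsilon[h,\overline s]$ have form bound $\ell K^{-1/80}$. Integrating in time and summing over $Q$ then proves i, since $\ell^2K^{-1/80}\lesssim\hbar^{\delta/100}$. The computations are made on $D(h)=D(T+E)$ and extend by density.

*Step 2: resonant and non-resonant parts.* Set
$$L=\max(1,\hbar Q),\qquad M=K^{1/40},\qquad \Delta=k\cdot p+\hbar k^2/2-\omega,$$
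$$d^{\rm res}=d\,\theta(M\Delta/Q),\qquad \sigma=\frac{d-d^{\rm res}}{i\Delta},\qquad s=X[\sigma].$$
We have $|d|\lesssim Q/L$, and $d_k$ is supported where $|p|\lesssim1$ or $|p+\hbar k|\lesssim1$.

If $L$ exceeds a suitable constant, then $|\Delta|\gtrsim LQ$ on this support and $d^{\rm res}=0$. Otherwise, since $\nabla_p\Delta=k$, the support of $d_k^{\rm res}$ has measure $O(1/M)$. In both cases lemma 4.1.ii gives
$$[\![X[d^{\rm res}]]\!]\lesssim M^{-1/2}=K^{-1/80}.$$
Distinguishing the same two cases,
$$|\partial_p^j\sigma|\lesssim M^{1+|j|}L^{-2},\qquad|\partial_k^j\sigma|\lesssim ML^{-2}(ML/Q)^{|j|}. \tag{4.6}$$
Hence $[\![s]\!]+[\![s^*]\!]\lesssim M/Q$. Also $s=\Pi_{CL}s\Pi_{CL}$.

Commuting the free Hamiltonian through $b(k)e^{ikx}$ produces the factor $i\Delta$. Therefore
$$\frac i\varepsilon[h,\overline s]=\overline{X[d-d^{\rm res}]}+\overline{r}+\frac{ig}{\hbar}\overline{[\Phi(x),s]}+\frac{ig}{\hbar N}\sum_{i\ne j}[\Phi(x_i),s_j].$$
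Here $r$ collects the commutators of $p^2/2$ with $\zeta$ and $\zeta'$. Placing the resulting factor $p$ outermost and using lemma 4.1.ii gives $\overline r$ the form bound $M/Q$. Two terms remain.

*Step 3: the same nucleon, $L>Q^{1/10}$.* In this case $L=\hbar Q$. Split $\Phi$ at a frequency comparable to $L$. Lemma 4.1.i and iii give $[\![\Pi_{CL}\Phi]\!]\lesssim\ell(L^{1/2}+\hbar L)$. So each of $\hbar^{-1}\overline{\Phi s}$ and $\hbar^{-1}\overline{s\Phi}$ has form bound
$$\ell(L^{1/2}+\hbar L)\frac M{\hbar Q}=\ell M(L^{-1/2}+\hbar)\lesssim\ell K^{-1/40}.$$

*Step 4: the same nucleon, $L\le Q^{1/10}$.* Split $\Phi$ at $Q_0\simeq\hbar^{-1}$. By lemma 4.1.iii, the high part contributes $\ell L^{3/2}M/Q$, again without using the commutator.

For the low part $\Phi^0=\Phi_{\theta_{Q_0}}$, write $\sigma_k(p)=\int m^y(k)e^{iy\cdot p}dy$. By (4.6), $\|m^y\|_\infty\lesssim M^6(1+|y|)^{-5}$. Since $e^{iy\cdot p}$ translates by $\hbar y$,
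$$\hbar^{-1}[\Phi^0,\Phi^-_{m^y}e^{iy\cdot p}]=\Phi^-_{m^y}\Phi_{\tilde m}\,e^{iy\cdot p}+\hbar^{-1}[\Phi^0,\Phi^-_{m^y}]\,e^{iy\cdot p},\qquad \tilde m=\theta_{Q_0}\frac{1-e^{i\hbar y\cdot k}}\hbar .$$
Note that $|\tilde m|\le|y||k|$. The operator $[\Phi^0,s]$ is unchanged by inserting $\Pi_{CL}$ on both sides, with $C$ large enough. Lemma 4.1.i gives
$$[\![\Phi^+_{m^y}\bar\zeta\,\Pi_{CL}]\!]\lesssim\|m^y\|_\infty L^2/Q,\qquad[\![\Phi_{\tilde m}e^{iy\cdot p}\zeta'\Pi_{CL}]\!]\lesssim|y|L^{3/2}.$$
The quantity $\hbar^{-1}[\Phi^0,\Phi^-_{m^y}]$ is a number $\lesssim\hbar^3Q^2\|m^y\|_\infty\le\|m^y\|_\infty L^3/Q$. Integrating over $y$, the total for this step is
$$\ell M^6L^{7/2}/Q\lesssim\ell K^{-1/2}.$$

*Step 5: different nucleons.* Since $N\varepsilon/\hbar=1$, the last term is, as a form on $\mathscr H$, a bounded multiple of $\zeta(x_1)\,O\,\zeta'(x_1)$, where
$$O=\int\theta_\Lambda\,\omega^{-1}e^{ik(x_1-x_2)}\sigma_k(p_1)\,dk .$$
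Fix $x_2$ and integrate by parts twice in $k$. By (4.3) and (4.6), $\|W_QO\|_{\rm HS}^2\lesssim NQM^6$.

The nucleons other than the second are antisymmetric, so their one-particle density matrix is at most $1/(N-1)$. It follows that $\|W_QO\zeta'\Psi\|\lesssim Q^{1/2}M^3\|\Psi\|$. With lemma 4.1.iv we obtain the form bound
$$M^3Q^{1/2-3/5}\le K^{-1/40}. \qquad ∎$$

An integration by parts in time extends proposition 4.4 to time-dependent $\psi$. One adds $F(\partial_t\psi)$ to $Y_K(\psi)$ and uses the norm $\sup_t(\|\psi\|_{C^\nu}+\|\partial_t\psi\|_{C^\nu})$.

## 5. Classical limit of the nucleon density and of the field.

We work in the Heisenberg picture, with $\|\Psi\|_*\lesssim1$, and usually omit the time argument. Fix
$$\delta=1/(4\nu),\qquad K_1\simeq\hbar^{-\delta},\qquad c_0=\delta/200,$$
and let $P$ be the corresponding projector of proposition 4.4. We also use a second, much smaller exponent $\delta'$. It is chosen so that $\hbar^{c_0-C\delta'}$ is a positive power of $\hbar$ for the finitely many constants $C=C(\nu)$ that occur below.

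### 5.1. Proof of Theorem 1.

Let $K\simeq\hbar^{-\delta'}$. We write $\approx$ for equality up to $O(N^{-c})$, uniformly on $[0,t_0]$. Let $\Phi'_Q=\Phi_{\theta_Q}-\theta_Q(-i\nabla)\varphi$. With $\chi$ as in section 3.1, set
$$\mathbf u=(\chi n-f)\Psi,\qquad \mathbf d=(b-\alpha)\Psi,\qquad \rho_{\rm f}=\int(1-\chi)n\,dv,$$
$$\mathfrak e=\|\omega^{1/2}\mathbf d\|_2^2=\langle E_\alpha\rangle,\qquad\mathfrak m=\langle F(1-\chi)\rangle,\qquad\mathfrak t=\langle F((1-\chi)v^2/2)\rangle .$$
Inequality (4.5) also holds for $\Phi'_Q$, with $\mathfrak e$ in place of $\langle E\rangle$.

*Step 1: the slow nucleons.* Let $\mathbf G=Pn\nabla\Phi'_{K_1}\Psi$. By (1.2) and (4.5), $\|\mathbf G\|_{L^2(\operatorname{supp}\chi)}\lesssim\mathfrak e^{1/2}+\hbar$. Define $\tilde{\mathbf u}$ by
$$\mathcal L\tilde{\mathbf u}=g\chi\nabla_v\cdot\mathbf G,\qquad\tilde{\mathbf u}(0)=\mathbf u(0),$$
and put
$$\mathfrak a=\|\tilde{\mathbf u}\|_{H^{-1}},\qquad \mathcal R=\mathfrak a^2+\mathfrak e+\mathfrak m+\mathfrak t .$$
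Lemma 3.1.i gives
$$\mathfrak a(t)^2\lesssim\mathcal R(0)+\int_0^t\mathcal R+\hbar^2. \tag{5.1}$$
Apply proposition 4.4.ii to $\chi$ times a test function transported by $\mathcal L$. This yields
$$\Big\|\int\psi\,(\mathbf u-\tilde{\mathbf u})(t)\,dz\Big\|\lesssim\hbar^{c_0}\|\psi\|_{C^{\nu+1}} . \tag{5.2}$$
We may therefore exchange $\mathbf u$ and $\tilde{\mathbf u}$ at frequencies $O(K)$. Since $\mathbf u$ is bounded in $L^2$, we also get $\|\mathbf u\|_{H^{-1}}\lesssim\mathfrak a+N^{-c}$. By (1.2),
$$\|(n-f)\Psi\|_{H^{-1}}^2\lesssim\mathfrak a^2+\mathfrak m+N^{-c}.$$
Initially, $\mathfrak a(0)\lesssim\eta$. Testing $n-f_0$ against $\chi$ and $\chi v^2/2$ gives $\mathfrak m(0)+\mathfrak t(0)\lesssim\eta+\hbar$. It thus suffices to prove $\mathcal R(t)\lesssim\mathcal R(0)+N^{-c}$.

*Step 2: the modulated energy.* For a large constant $C_0$, let $\psi=\chi(v^2/2+g\varphi+C_0)$ and
$$\mathcal E=\langle h\rangle+C_0-\langle F(\psi)\rangle-\lambda,\qquad\lambda=\|\omega^{1/2}\alpha\|_2^2+2\,\mathrm{Re}\int\overline{i\partial_t\alpha}\;\langle b-\alpha\rangle\,dk .$$
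By lemma 4.2, the modes above $K$ contribute $\approx0$ to the interaction energy. Using $i\partial_t\alpha=\omega\alpha+\gamma\hat\rho$, we find
$$\mathcal E\approx\mathfrak t+\langle F((1-\chi)(g\varphi+C_0))\rangle+\mathfrak e+2\,\mathrm{Re}\int\theta_K\gamma\Big\langle\int\hat{\mathbf u}\,dv+\hat\rho_{\rm f}\Psi,\ \mathbf d\Big\rangle dk . \tag{5.3}$$
By lemma 3.1.ii and (5.2), the term with $\mathbf u$ is $O(\mathfrak a\,\mathfrak e^{1/2}+N^{-c})$. For the term with $\rho_{\rm f}$, we claim that for every $\vartheta>0$
$$\int\theta_K^2\,\omega^{-2}\|\hat\rho_{\rm f}\Psi\|^2dk\le\vartheta\mathfrak t+C_\vartheta\mathfrak m+O(K^3/N). \tag{5.4}$$

By (1.3), the left side equals $\iint V(x-x')(1-\chi(z))(1-\chi(z'))\,n_2+O(K^3/N)$, with $|V|\lesssim1/|x|$. Use
$$|V|\le1+\vartheta v'^2/2+(|V|-1-\vartheta v'^2/2)_+ .$$
The last function has a bounded integral over $z'$. By (1.2),
$$\int|V(x-x')|(1-\chi(z'))n(z')\,dz'\le\vartheta F((1-\chi)v^2/2)+C_\vartheta .$$
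Take the expectation in $c_z\Psi$, multiply by $\kappa(1-\chi(z))$ and integrate over $z$. Since $\kappa\int c_z^*F(\phi)c_z\,dz\le F(\phi)$ for $\phi\ge0$, this proves (5.4).

Choose $\vartheta$ small and then $C_0$ large. From (5.3) and (5.4),
$$\tfrac12(\mathfrak e+\mathfrak m+\mathfrak t)-C\mathfrak a^2-CN^{-c}\le\mathcal E\le C\mathcal R+CN^{-c}. \tag{5.5}$$

*Step 3: variation of the modulated energy.* The quantity $\langle h\rangle$ is constant. Since $\mathcal L\psi=g\chi\partial_t\varphi$, proposition 4.4.i with exponent $\delta'$ gives
$$\langle F(\psi)\rangle\Big|_0^t\approx g\int_0^t\Big(\langle F(\chi\partial_t\varphi)\rangle-\int\nabla_v\psi\cdot\langle n\nabla\Phi'_K\rangle\,dz\Big)ds .$$
Equations (1.1) and (4.4), with $\partial_t\rho=-\nabla\cdot\int vf\,dv$, give
$$\dot\lambda\approx g\int fv\cdot\langle\nabla\Phi'_K\rangle\,dz-g\langle F(\partial_t\varphi)\rangle .$$
The terms with $\partial_t\varphi$ combine to $g\langle F((1-\chi)\partial_t\varphi)\rangle=O(\mathfrak m)$. The part of $\nabla_v\psi$ containing $\nabla_v\chi$ contributes $O(\mathfrak e+\mathfrak m+\hbar^2)$, by (1.2), (4.5) and $|\nabla\chi|^2\lesssim1-\chi$. What remains is $g\int v\cdot\langle(\chi n-f)\nabla\Phi'_K\rangle\,dz$.

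From here on, $\hat{\mathbf u}$ denotes the Fourier transform in $x$ of $\tilde{\mathbf u}$. By (5.2),
$$\mathcal E\Big|_0^t\approx\int_0^t\big(I+O(\mathcal R)\big)ds,\qquad I=2\,\mathrm{Re}\int i\theta_K\gamma\langle\mathbf j,\mathbf d\rangle\,dk,\qquad\mathbf j=\int k\cdot v\,\hat{\mathbf u}\,dv . \tag{5.6}$$

*Step 4: the correction.* A direct estimate of $I$ by $\mathcal R$ would lose one derivative, so we write it as a time derivative instead. Near the support of $\chi$ we have $\omega-k\cdot v\gtrsim\omega$. We may thus define
$$\mathbf r=\int\hat{\mathbf u}\,dv,\qquad\mathbf w=\int\frac{\hat{\mathbf u}\,dv}{\omega-k\cdot v},\qquad\mathbf y=\omega\mathbf w-\mathbf r=\int\frac{k\cdot v\,\hat{\mathbf u}\,dv}{\omega-k\cdot v},$$
$$\mathcal B=\int\theta_K\big(2\gamma\,\mathrm{Re}\langle\mathbf y,\mathbf d\rangle+\gamma^2\omega\|\mathbf w\|^2\big)dk .$$
Let $\mathbf w'$ and $\mathbf y'$ be defined like $\mathbf w$ and $\mathbf y$, with $\tilde{\mathbf u}$ replaced by $g\nabla\varphi\cdot\nabla_v\tilde{\mathbf u}+g\chi\nabla_v\cdot\mathbf G$. Lemma 3.1.ii gives
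$$\|\mathbf w\|_2+\|\omega^{-1}\mathbf y\|_2\lesssim\mathfrak a,\qquad\|\mathbf w'\|_2+\|\omega^{-1}\mathbf y'\|_2\lesssim\mathfrak a+\mathfrak e^{1/2}+\hbar .$$
In particular,
$$|\mathcal B|\lesssim\mathfrak a\,\mathfrak e^{1/2}+\mathfrak a^2. \tag{5.7}$$

The equations of motion are
$$\partial_t\mathbf w=-i\omega\mathbf w+i\mathbf r+\mathbf w',\qquad\partial_t\mathbf y=-i\omega\mathbf y+i\mathbf j+\mathbf y',$$
and, for $|k|\le2K$,
$$\partial_t\mathbf d=-i\omega\mathbf d-i\gamma(\mathbf r+\hat\rho_{\rm f}\Psi)+O(K^C\hbar^{c_0}).$$
In $\dot{\mathcal B}$, the term with $\mathbf j$ equals $-I$. The two terms with $\langle\mathbf w,\mathbf r\rangle$ cancel, and $\mathrm{Re}\,i\langle\mathbf r,\mathbf r\rangle=0$. Hence
$$\dot{\mathcal B}+I\approx2\,\mathrm{Re}\int\theta_K\Big(\gamma\langle\mathbf y',\mathbf d\rangle+\gamma^2\omega\langle\mathbf w,\mathbf w'\rangle-i\gamma^2\langle\mathbf y,\hat\rho_{\rm f}\Psi\rangle\Big)dk .$$
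The first two terms are $O(\mathcal R+\hbar^2)$. In the third we return to $\mathbf u$ by (5.2). It then has the form
$$\iint S(x-x',v)\,\big\langle(\chi n-f)(z)\,(1-\chi(z'))n(z')\big\rangle\,dz\,dz' .$$
Here $S(\cdot,v)$ is, up to a constant and a reflection, the kernel of the multiplier $\theta_K\gamma^2k\cdot v/(\omega-k\cdot v)$. This is a symbol of order $-1$, uniformly in $K$ and $|v|\le v_*$. Its dyadic piece at frequency $Q$ has a kernel of $L^1$ norm $O(1/Q)$, so $\|S(\cdot,v)\|_1\lesssim1$. By (1.3) and $n_2\le\kappa\langle n(z')\rangle$, the third term is $O(\mathfrak m+K^3/N)$.

*Step 5: conclusion.* Together with (5.6), this shows that
$$(\mathcal E+\mathcal B)\Big|_0^t\lesssim\int_0^t\mathcal R+N^{-c}.$$
By (5.1), (5.5) and (5.7),
$$\mathcal R(t)\lesssim\mathcal R(0)+\int_0^t\mathcal R+N^{-c}.$$
Gronwall's lemma and proposition 4.3 complete the proof. ∎

### 5.2. Proof of Theorem 2.

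Let $K_2\simeq\hbar^{-\delta'}$ and write $\Psi=\Psi_N$. For $\xi=(\psi,\beta)$ put $X=X_\xi$. Let $Y^K$ be the sum of $Y_K(\psi)$ and the time derivative of the field part of $X$, given by (4.4). It is symmetric, and $\|Y^K\Xi\|\lesssim\|\Xi\|_*$ for $K\le K_2$.

The operators $e^{i\tau X}$, $|\tau|\le1$, are uniformly bounded for $\|\cdot\|_*$. Indeed, they shift $b$ by $O(\varepsilon)$ and each $p_j$ by $O(1/N)$. By proposition 4.4.ii,
$$\|(X(t)-X(s))\Xi\|\lesssim(|t-s|+\hbar^{\delta'/200})\|\Xi\|_* . \tag{5.8}$$
The same bound holds for $e^{i\tau X(t)}-e^{i\tau X(s)}$, by Duhamel's formula in the form
$$e^{iX(t)}-e^{iX(s)}=i\int_0^1e^{i\tau X(t)}\big(X(t)-X(s)\big)e^{i(1-\tau)X(s)}d\tau . \tag{5.9}$$

*Step 1: the measures.* The functions $\langle e^{iX_\xi(t)}\rangle$ are asymptotically equicontinuous in $t$. They are also Lipschitz in $\xi$ for the norm $\|\psi\|_\infty+\|\beta\|_2$. A subsequence therefore converges for all $t$ and $\xi$.

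Since $\|[X_\xi,X_{\xi'}]\|=O(1/N)$, the limit is positive definite in $\xi$. By Minlos' theorem it is the characteristic function of a probability measure $\mu_t$ on distributions. For $\psi\ge0$, the inequalities $0\le F(\psi)\le\min(\kappa\int\psi,\|\psi\|_\infty)$ pass to the limit. Lemma 4.2 and Fatou's lemma, applied to compactly supported truncations of $v^2$ and to finitely many field modes, bound the mean free energy. So $\mu_t$ is carried by $\mathscr X$.

*Step 2: intermediate frequencies.* Let $J(x)=\int\nabla_v\psi\,n\,dv$. We claim that for fixed $K$
$$\limsup_{N\to\infty}\int_{-t_0}^{t_0}\int_{K\le|k|\le2K_2}\|\hat J(t,k)\Psi\|^2\,dk\,dt\lesssim K^{-1/2}. \tag{5.10}$$

Put $u=n\Psi$ and $G=Pn\nabla\Phi_{\theta_{K_1}}\Psi$. Both are bounded in $L_t^\infty L^2_{\rm loc}$, by (1.2) and (4.5). Let the subscript $\flat$ denote mollification in $z$ at scale $K_2^{-2}$. Proposition 4.4.ii, with exponent $\delta$, gives
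$$u_\flat(t)-u_\flat(0)=\int_0^t\big(-(v\cdot\nabla_xu)_\flat+g\nabla_v\cdot G_\flat\big)ds+r(t).$$
Here $r$ and $\nabla r$ are locally uniformly $O(K_2^{2\nu+14}\hbar^{c_0})=o(1)$. The difference $(v\cdot\nabla_xu)_\flat-v\cdot\nabla_xu_\flat$ is bounded pointwise, because $u$ is.

Lemma 3.2 therefore applies to $(u_\flat-r)\nabla_v\psi$, multiplied by a cut off in time. Its velocity average is bounded in $H^{1/4}$. On $|k|\le2K_2$, this average differs from $J\Psi$ by $o(1)$ in $L^2$. This proves (5.10).

*Step 3: the Liouville equation.* Divide $[0,t]$ into intervals of length about $\hbar^{\delta'/400}$. On each of them use (5.9) and proposition 4.4.i with exponent $\delta'$. By (5.8), the exponentials can then be evaluated at the running time. Their commutators with $Y^{K_2}$ are $O(K_2^C/N)$ as forms. We obtain
$$\langle e^{iX(t)}\rangle-\langle e^{iX(0)}\rangle=i\int_0^t\langle e^{iX(s)}Y^{K_2}(s)\rangle\,ds+o(1).$$

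For fixed $K$ we have $Y^{K_2}-Y^K=-g\int\nabla\Phi_{\theta_{K_2}-\theta_K}\cdot J\,dx$. Let the annihilation part of the field act to the right and the creation part to the left. Let $J$ act on the opposite vector; it commutes with $e^{iX}$ up to $O(1/N)$ for each $k$. By Cauchy–Schwarz and (5.10), replacing $Y^{K_2}$ by $Y^K$ costs $O(K^{-1/4})+o(1)$.

For fixed $K$, the vector $Y^K\Psi$ can be approximated, uniformly for large $N$, by finite sums of terms $X_{\xi'}\Psi$ and $X_{\xi'}F(\psi')\Psi$. To see this, discretize the integral over $|k|\le2K$, and cut off large velocities in the source of (4.4) using the bound on $\langle T\rangle$. The operators $F(\psi')$ are bounded and the $X_{\xi'}$ have bounded second moments. The corresponding expectations therefore converge to integrals against $\mu_s$.

Now let $K\to\infty$. On the classical side dominated convergence applies, because $\nabla\varphi\in L^2$ and $f$ is bounded. We find
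$$\int e^{ix_\xi}d\mu_t-\int e^{ix_\xi}d\mu_0=i\int_0^t\!\!\int e^{ix_\xi}\,y_\xi\,d\mu_s\,ds .$$
Both $x_\xi$ and $y_\xi$ are linear in $\xi$. By Fourier superposition, this is the continuity equation tested on cylindrical functions.

Choose a countable dense family $\xi_i$ and use the coordinates $x_{\xi_i}$ to embed $\mathscr X$ in $\mathbb R^{\mathbb N}$. The functions $y_{\xi_i}$ are integrable, by the bound on the mean free energy. Lemma 3.3 gives a measure on curves with marginals $\mu_t$. By Fubini's theorem, almost every curve lies in $\mathscr X$ for almost all times and has integrable free energy. It satisfies $\dot x_{\xi_i}=y_{\xi_i}$ for every $i$, and by density it is a weak solution. Proposition 4.3 transfers the result from $U_\Lambda$ to $U$. ∎

## References.

- Ambrosio, L., Trevisan, D. (2014). Anal. PDE 7, 1179.
- Ammari, Z., Falconi, M. (2014). J. Stat. Phys. 157, 330.
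- Ammari, Z., Falconi, M. (2017). SIAM J. Math. Anal. 49, 5031.
- Ammari, Z., Liard, Q. (2018). Discrete Contin. Dyn. Syst. 38, 723.
- Ammari, Z., Nier, F. (2008). Ann. Henri Poincaré 9, 1503.
- Benedikter, N., Porta, M., Schlein, B. (2014). Commun. Math. Phys. 331, 1087.
- Bouchut, F., Golse, F., Pallard, C. (2004). Rev. Mat. Iberoam. 20, 865.
- Brenier, Y. (2000). Commun. Partial Differ. Equ. 25, 737.
- Chen, L., Lee, J., Liew, M. (2021). J. Stat. Phys. 182; arXiv:1910.09892.
- Christiansen, M. R. (2024). Hilbert–Schmidt estimates for fermionic 2-body operators. Commun. Math. Phys. 405.
- DiPerna, R. J., Lions, P.-L. (1989). Commun. Pure Appl. Math. 42, 729.
- Falconi, M. (2013). J. Math. Phys. 54, 012303; arXiv:1205.4367.
- Falconi, M., Lampart, J., Leopold, N., Mitrouskas, D. (2023). arXiv:2305.06722.
- Fournais, S., Lewin, M., Solovej, J. P. (2018). Calc. Var. Partial Differ. Equ. 57, 105.
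- Ginibre, J., Nironi, F., Velo, G. (2006). Ann. Henri Poincaré 7, 21.
- Ginibre, J., Velo, G. (1979). Commun. Math. Phys. 66, 37.
- Glassey, R. T., Strauss, W. A. (1986). Arch. Ration. Mech. Anal. 92, 59.
- Golse, F., Möller, J. (2025). arXiv:2503.09924.
- Gross, E. P. (1962). Ann. Phys. 19, 219.
- Hepp, K. (1974). Commun. Math. Phys. 35, 265.
- Leopold, N. (2024). Derivation of the Maxwell–Schrödinger and Vlasov–Maxwell equations from non-relativistic QED. arXiv preprint.
- Leopold, N., Petrat, S. (2019). Ann. Henri Poincaré 20, 3471; arXiv:1807.06781.
- Lieb, E. H., Thirring, W. E. (1975). Phys. Rev. Lett. 35, 687.
- Lieb, E. H., Yamazaki, K. (1958). Phys. Rev. 111, 728.
- Narnhofer, H., Sewell, G. L. (1981). Commun. Math. Phys. 79, 9.
- Nelson, E. (1964). J. Math. Phys. 5, 1190.
- Spohn, H. (1981). Math. Methods Appl. Sci. 3, 445.
- Zworski, M. (2012). *Semiclassical Analysis*. American Mathematical Society.
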